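\documentclass[a4paper,12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Om}{\Omega}
\newcommand{\dr}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\title{Two-term asymptotics for the planar Neumann Laplacian with variable
magnetic field: a proof by completing squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Raymond's two-term expansion of the lowest Neumann
eigenvalue of $(i\nabla+B\A)^2$ on a smooth planar domain, when the magnetic
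field has a unique and non-degenerate minimum along the boundary. One
integration by parts writes the magnetic energy of $u$ as a square plus an
explicit non-magnetic energy of $|u|$. The upper and lower bounds are both read
from this formula, with remainder $O(1)$ in place of $O(B^{2/5})$. No Agmon
estimate, Fourier transform or $B$-dependent partition of unity is used.
\end{abstract}

\section{Introduction and statement of main results}

Throughout, $\Om\subset\R^2$ is a bounded open set with smooth boundary,
$\A\in C^\infty(\overline\Om,\R^2)$, and $\beta=\curl\A=\dr_1A_2-\dr_2A_1$. We
study the behaviour as $B\to+\infty$ of
\[
\lambda_1(B\A)=\inf_{u\in H^1(\Om)\setminus\{0\}}\frac{q(u)}{\|u\|^2},
\qquad q(u)=\int_\Om|(i\nabla+B\A)u|^2\,dx,
\]
the lowest eigenvalue of the magnetic Neumann Laplacian. We write $s$ for arc
length on $\dr\Om$, $t$ for the distance to $\dr\Om$, and $\kappa$ for the
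curvature of $\dr\Om$ (positive for a disk).

\paragraph{The de Gennes model}~\\
Let $\Theta_0$ be the minimum over $\xi\in\R$ of the lowest Neumann eigenvalue
of $-\dr_\tau^2+(\tau+\xi)^2$ on $\R_+$. It is classical (see \cite{DH} and
\cite[Section 3.2]{FH}) that $0<\Theta_0<1$, that the minimum is reached at
$\xi_0=-\sqrt{\Theta_0}$, and that the corresponding normalized ground state
$u_0$ is positive and in the Schwartz class. Thus
\begin{equation}\label{dG}
u_0''=\big((\tau+\xi_0)^2-\Theta_0\big)u_0,\qquad u_0'(0)=0,\qquad
\int_0^\infty u_0^2\,d\tau=1 .
\end{equation}
These are the only results that we take from the literature. We set
$C_1=u_0(0)^2/3$.

For $\beta=1$ one has
$\lambda_1(B\A)=\Theta_0B-C_1(\max\kappa)B^{1/2}+O(B^{1/3})$. This expansion
goes back to the formal analysis of Bernoff and Sternberg \cite{BS} and was
proved by Helffer and Morame \cite{HM}; see \cite{FH} for its history and for
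its role in superconductivity.

\paragraph{Variable magnetic field}~\\
Put $b=\min_{\overline\Om}\beta$ and $b'=\min_{\dr\Om}\beta$. Our standing
hypothesis is
\begin{equation}\label{hyp}
0<\Theta_0b'<b .
\end{equation}
The leading term of $\lambda_1(B\A)$ is then $\Theta_0b'B$ \cite{LP,HM}. The
next term involves the function
\[
K=-C_1\kappa+\Big(\frac{C_1}{2}-\Theta_0\xi_0\Big)\frac{\dr_t\beta}{b'}
\qquad\text{on }\dr\Om .
\]

\begin{theo}\label{main}
Assume \eqref{hyp}. Suppose that $\beta_{|\dr\Om}$ reaches its minimum at a
single point $x_0$, and that $\dr_s^2\beta(x_0)>0$. Then, as $B\to+\infty$,
\[
\lambda_1(B\A)=\Theta_0b'B+\Theta_{1/2}\,(b'B)^{1/2}+O(1),
\]
where
\[
\Theta_{1/2}=K(x_0)
+\Theta_0^{3/4}\Big(\frac{3C_1}{2b'}\,\dr_s^2\beta(x_0)\Big)^{1/2}.
\]
\end{theo}

\begin{rem}
With remainder $O(B^{2/5})$, this is the main theorem of Raymond \cite{R1}. His
proof starts with a rough lower bound, based on a $B$-dependent partition of
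unity and on the asymptotics for the disk. It continues with Agmon estimates
for the ground state and for its tangential derivative, and ends with a
reduction by Fourier transform to a family of perturbed de Gennes operators.
Raymond later obtained complete expansions of the low-lying eigenvalues in
powers of $B^{-1/4}$ \cite{R2}; see also the WKB constructions of \cite{BHR}.
Those works give more than Theorem~\ref{main}, and also rely on a priori
localization of eigenfunctions. In view of \cite{R2}, our remainder expresses
the vanishing of one coefficient. The contribution of this paper is the proof,
which uses no information on eigenfunctions.
\end{rem}

\paragraph{Constant field along the boundary}~\\
The same argument gives a bound that needs no assumption on the minima.

\begin{prop}\label{const}
Under \eqref{hyp}, there is $C>0$ such that, for large $B$,
\[
\lambda_1(B\A)\geq\Theta_0b'B+\big(\min_{\dr\Om}K\big)(b'B)^{1/2}-C .
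\]
\end{prop}

\begin{rem}
When $\beta$ is constant on $\dr\Om$, this matches, up to the remainder, the
upper bound proved in \cite{R1}.
\end{rem}

\paragraph{Method and related ideas}~\\
We integrate the curl of the current of $u$ against a real multiplier $F$. The
choice $F=0$ gives the diamagnetic inequality. The choice $F=1$ gives the bound
$q(u)\geq B\int\beta|u|^2$ for functions vanishing on $\dr\Om$ (cf.
\cite{AHS}). We take
\[
F=f\big(t\sqrt{b'B}\big),\qquad f=-(\log u_0)'' .
\]
This removes the phase of $u$ from the problem and loses only $O(1)$ in the
lowest eigenvalue. The constants in $\Theta_{1/2}$ then appear as four
elementary averages against $u_0^2$.

The closest idea known to us is that of Correggi and Rougerie \cite{CR} for the
Ginzburg--Landau functional. They factor out a one-dimensional profile,
integrate the current by parts against a potential function, and conclude from
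the positivity of a cost function. Our $fu_0^2$ (up to sign) and $(1-f)u_0^2$
are the linear counterparts of these two functions. Here we keep the whole
tangential energy that survives the integration by parts, and it turns out to
carry the exact effective mass. The averages in Lemma~\ref{profile} are
variants of the moment identities of \cite{BS}. Hardy's inequality and the
Riccati substitution, used in Sections 2.2 and 4.1, are classical.

\paragraph{Organization of the paper}~\\
Section 2 establishes the energy formula. Sections 3 and 4 deduce from it the
upper and the lower bound. Replacing $(B,\A)$ by $(b'B,\A/b')$, we assume from
now on that $b'=1$, so that $b>\Theta_0$. We write $h=B^{-1/2}$.

\section{An exact formula for the energy}

\subsection{Separating the modulus from the phase}

Let $u\in C^\infty(\overline\Om)$ and $\rho=|u|$. Where $u\neq0$, write locally
$u=\rho e^{i\phi}$ and set $a=B\A-\nabla\phi$, which does not depend on the
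choice of $\phi$. Where $u=0$, set $a=0$. We use the notation
$(N_1,N_2)^\perp=(-N_2,N_1)$.

\begin{lem}\label{square}
Let $F$ be real and smooth near the support of $u$, with $Fu=0$ on $\dr\Om$,
and let $N=F\nabla\rho+\frac12\rho\nabla F$. Then
\begin{equation}\label{sq}
q(u)=\|\rho a+N^\perp\|^2
+\int_\Om\big(|\nabla\rho|^2-|N|^2+FB\beta\rho^2\big)\,dx .
\end{equation}
\end{lem}

\begin{proof}
The current $j=\mathrm{Re}\big(\bar u\,(i\nabla+B\A)u\big)=\rho^2a$ is smooth.
Where $u\neq0$ we have $\curl a=B\beta$ and $\nabla(F\rho^2)=2\rho N$, so
\[
|(i\nabla+B\A)u|^2=|\nabla\rho|^2+\rho^2|a|^2,\qquad
\curl(Fj)=FB\beta\rho^2+2\rho\,a\cdot N^\perp .
\]
Both identities also hold almost everywhere on $\{u=0\}$, because the gradients
of the Lipschitz functions $u$, $\rho$ and $j$ vanish almost everywhere on that
set. Add them and integrate. The integral of $\curl(Fj)$ is zero, since $Fj=0$
on $\dr\Om$.
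\end{proof}

\subsection{The multiplier on the half axis}

For a function $\varphi$ of $\tau\geq0$, let
$\av{\varphi}=\int_0^\infty\varphi\,u_0^2\,d\tau$. Define
\[
y=\tau+\xi_0,\qquad w=-u_0'/u_0,\qquad f=w',\qquad X=w-yf .
\]
Equation \eqref{dG} and $\xi_0^2=\Theta_0$ give
\begin{equation}\label{ric}
f=w^2-y^2+\Theta_0,\qquad \tfrac12f'=wf-y,\qquad w(0)=f(0)=X(0)=0 .
\end{equation}
With $z=w-y$, we deduce from \eqref{ric} and $(u_0^2)'=-2wu_0^2$ that
\begin{equation}\label{der}
\begin{aligned}
(fu_0^2)'&=-2yu_0^2, &\qquad (Xu_0^2)'&=2(y^2-w^2)u_0^2,\\
\big((1-f)u_0^2\big)'&=-2zu_0^2, & (zu_0^2)'&=-(z^2+1-\Theta_0)u_0^2 .
\end{aligned}
\end{equation}
The functions $fu_0^2$ and $zu_0^2$ are polynomials in $\tau$, $u_0$, $u_0'$,
quadratic in $(u_0,u_0')$, so they tend to $0$ at infinity.

\begin{lem}\label{profile}
We have $0\leq f<1$, $0\leq w\leq\tau$ and $|X|\leq C(1+\tau)$. Moreover,
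\begin{equation}\label{mom}
\av f=\Theta_0,\quad \av{\tau f}=\frac{C_1}2-\Theta_0\xi_0,\quad \av X=C_1,
\quad M:=\av{1-f^2}=3C_1\sqrt{\Theta_0}.
\end{equation}
\end{lem}

\begin{proof}
The function $fu_0^2$ vanishes at $0$ and at infinity. By \eqref{der} it first
increases and then decreases, so $f\geq0$. Let $T(\tau)=\int_\tau^\infty u_0^2$.
Integrating the second line of \eqref{der} from infinity gives
$zu_0^2\geq(1-\Theta_0)T$, and then
\begin{equation}\label{cost}
(1-f)u_0^2\geq2(1-\Theta_0)\int_\tau^\infty T>0 .
\end{equation}
Hence $f<1$, and the bounds on $w$ and $X$ follow.

If $\varphi$ and $\varphi'$ grow at most polynomially, integration by parts
gives
\[
\text{(a)}\quad\av{\varphi'}=2\av{\varphi w}-3C_1\varphi(0),\qquad\qquad
\text{(b)}\quad\av{\varphi'f}=2\av{\varphi y}.
\]
We use these with four pairs of functions.
\begin{itemize}
\item With $\varphi=1$ in both, $\av w=\frac32C_1$ and $\av y=0$.
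\item With $w$ in (a) and $y$ in (b), $2\av{w^2}=\av f=2\av{y^2}$. So
$\av f=\Theta_0$ by \eqref{ric}.
\item With $y$ in (a) and $w$ in (b), $1+3C_1\xi_0=2\av{yw}=\av{f^2}$. This
gives $M$.
\item With $yw$ in (a) and $y^2$ in (b), $2\av{yw^2}=\av w+\av{yf}$ and
$\av{y^3}=\av{yf}$. Since $\av{yf}=\av{yw^2}-\av{y^3}$ by \eqref{ric}, we get
$\av{yf}=\frac13\av w=\frac12C_1$. This gives $\av{\tau f}$ and $\av X$.
\qedhere
\end{itemize}
\end{proof}

The next lemma allows us to replace a small potential by its average.

\begin{lem}\label{average}
Let $\eta=(1-\Theta_0)/32$. Let $v$ be real, Lipschitz and compactly supported
in $[0,\infty)$, and let $W$ be real and measurable with $|W|\leq\eta$. Then
\[
\tfrac12\av{(1-f^2)v'^2}+\av{Wv^2}\geq
\Big(\av W-\frac{\av{W^2}}{2\eta}\Big)\av{v^2}.
\]
\end{lem}

\begin{proof}
Since $w\geq0$, the function $u_0$ is non-increasing, so
$T^2=2\int_\tau^\infty Tu_0^2\leq2u_0^2\int_\tau^\infty T$. With \eqref{cost}
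and $f^2\leq f$, this gives $(1-\Theta_0)T^2/u_0^2\leq(1-f^2)u_0^2$. For
$V=v-v(0)$ we have $\av{V^2}=2\int_0^\infty TVv'$, and the Cauchy--Schwarz
inequality yields
\[
\av{V^2}\leq4\int_0^\infty\frac{T^2}{u_0^2}\,v'^2\,d\tau
\leq\frac1{8\eta}\av{(1-f^2)v'^2}.
\]
Let $v_1=v-\av v$. Then $\av{v_1^2}\leq\av{V^2}$ and
$|W-\av W|\leq2\eta$, so
\[
\tfrac12\av{(1-f^2)v'^2}+\av{(W-\av W)v^2}
\geq2\eta\av{v_1^2}+2\av v\av{Wv_1}\geq-\frac{\av{W^2}}{2\eta}\av v^2 .
\]
It remains to use $\av v^2\leq\av{v^2}$.
\end{proof}

\subsection{The formula in boundary coordinates}

Parametrize each component of $\dr\Om$ by arc length $s\mapsto\gamma(s)$, so
that $(\gamma',\nu)$ is a direct frame, $\nu$ being the inward unit normal. For
small $t_0$, the map $(s,t)\mapsto\gamma(s)+t\nu(s)$ gives coordinates on the
collar $\{0\leq t<t_0\}$. In the frame $(\gamma',\nu)$,
\[
\nabla=(m^{-1}\dr_s,\dr_t),\qquad dx=m\,ds\,dt,\qquad
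m=1-t\kappa(s)\in[\tfrac12,2].
\]
We always write $t=h\tau$ and $\beta_0(s)=\beta(s,0)$. The brackets
$\av\cdot$ act on the variable $\tau$, and subscripts $s$, $\tau$ denote
derivatives.

\begin{prop}\label{formula}
Let $u\in C^\infty(\overline\Om)$ be supported in the collar. Write
$|u|=\rho=u_0(\tau)v(s,\tau)$, with $v=0$ for $h\tau\geq t_0$, and define $N$
with $F=f(t/h)$. Then $\|u\|^2=h\int_{\dr\Om}\av{mv^2}\,ds$ and
\begin{equation}\label{key}
q(u)=\Theta_0B\|u\|^2+\|\rho a+N^\perp\|^2+Bh\,S(v),
\end{equation}
where
\[
S(v)=\int_{\dr\Om}\Big\langle(1-f^2)\big(mv_\tau^2+h^2m^{-1}v_s^2\big)
+\big(mf(\beta-1)-h\kappa X\big)v^2\Big\rangle\,ds .
\]
\end{prop}

\begin{proof}
Lemma~\ref{square} applies because $f(0)=0$. The integrand in \eqref{sq} is $B$
times
\[
(1-f^2)h^2m^{-2}\rho_s^2+f(\beta-1)\rho^2
+\Big[\rho_\tau^2-\big(f\rho_\tau+\tfrac12f'\rho\big)^2+f\rho^2\Big].
\]
By \eqref{ric}, $\rho_\tau=u_0(v_\tau-wv)$ and
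$f\rho_\tau+\frac12f'\rho=u_0(fv_\tau-yv)$. The square bracket is therefore
\[
u_0^2\big((1-f^2)v_\tau^2-2Xvv_\tau+(w^2-y^2+f)v^2\big)
=(1-f^2)u_0^2v_\tau^2+\Theta_0\rho^2-(X\rho^2)_\tau ,
\]
where we used \eqref{der} for $(Xu_0^2)'$ and then \eqref{ric}. Integrate
against $dx=hm\,ds\,d\tau$. Since $X(0)=0$ and $m_\tau=-h\kappa$, we have
$-\int m(X\rho^2)_\tau\,d\tau=-h\kappa\int X\rho^2\,d\tau$, and \eqref{key}
follows.
\end{proof}

Note that \eqref{mom} gives
\begin{equation}\label{K}
K(s)=\av{\tau f\,\dr_t\beta(s,0)-\kappa(s)X}.
\end{equation}
Under the assumptions of Theorem~\ref{main}, we place $x_0$ at $s=0$. Near
$s=0$ there is a smooth function $r$ such that
\begin{equation}\label{r}
\Theta_0(\beta_0-1)=Mr^2,\qquad r(0)=0,\qquad\omega:=r'(0)>0 .
\end{equation}
Then $(M\omega)^2=\frac12M\Theta_0\beta_0''(0)$, so that
$\Theta_{1/2}=K(0)+M\omega$.

\section{Upper bound}

On a small rectangle around $x_0$ in the coordinates $(s,t)$, the vector field
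$(-I/m,0)$, with $I=\int_0^tm\beta\,dt'$, has curl $\beta$. It is therefore
equal to $\A-\nabla\phi_0$ for some smooth $\phi_0$. Let $\chi\geq0$ be a fixed
smooth cutoff, supported in this rectangle and equal to $1$ near $x_0$. We take
\[
u=u_0(\tau)\,v\,e^{i\phi},\qquad v=\chi G,\qquad G=e^{-\omega s^2/(2h)},\qquad
\phi=B\phi_0+\frac{\xi_0s}h-\omega s\,w(\tau).
\]
Since $u_0$ is in the Schwartz class and $G$ is a Gaussian, the region where
$\chi\neq1$ contributes $O(h^\infty)$ to each integral below. We compute where
$\chi=1$.

\paragraph{The square}~\\
By \eqref{ric},
\[
N^\perp=\frac\rho h\Big(y,\,-\frac{\omega sf}m\Big),\qquad
a=\Big(-\frac{BI+\xi_0/h-\omega w}m,\ \frac{\omega sf}h\Big).
\]
Using $Bt+\xi_0/h=y/h$ and $m-1=-h\kappa\tau$, we find
\[
\rho a+N^\perp=-\frac\rho m
\big(\kappa\tau y+B(I-t)-\omega w,\ \kappa\omega s\tau f\big).
\]
As $|I-t|\leq Ct(t+s^2)$, this is bounded by $C(1+\tau^2)(1+s^2/h)\rho$. Hence
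$\|\rho a+N^\perp\|^2\leq C\|u\|^2$.

\paragraph{The scalar energy}~\\
We have $v_\tau=0$ and $hv_s=-\omega sv$. By Taylor's formula in $t$, the
expression inside the brackets of $S(v)$ is $G^2$ times
\[
(1-f^2)\omega^2s^2+f(\beta_0-1)+h\big(\tau f\,\dr_t\beta(s,0)-\kappa X\big)
+O(ts^2+t^2).
\]
By \eqref{mom}, \eqref{K} and \eqref{r}, its average in $\tau$ is
\[
M\omega^2s^2+Mr^2+hK(s)+O(hs^2+h^2)
=2M\omega^2s^2+hK(0)+c_1s^3+c_2hs+O(s^4+h^2)
\]
for some constants $c_1$, $c_2$. For the measure $G^2ds$, the odd terms have
mean zero, $s^2$ has mean $h/(2\omega)$, and $s^4$ has mean $O(h^2)$. Thus
\[
S(v)=\big(h\Theta_{1/2}+O(h^2)\big)\int_\R G^2ds,\qquad
\|u\|^2=h\big(1+O(h)\big)\int_\R G^2ds .
\]
Formula \eqref{key} now gives
$\lambda_1(B\A)\leq\Theta_0B+\Theta_{1/2}B^{1/2}+C$.

\section{Lower bound}

\subsection{Reduction to a pointwise inequality on the boundary}

The following proposition uses only \eqref{hyp}. In it, $p$ is a small minorant
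of $\beta_0-1$, and $g$ plays the role of $-hv_s/v$.

\begin{prop}\label{lower}
For each $L>0$ there are $\epsilon,C_0>0$ with the following property. Let
$h\leq\epsilon$, let $p$ be measurable and $g$ Lipschitz on $\dr\Om$, with
\begin{equation}\label{pg}
0\leq p\leq\min(\beta_0-1,\epsilon),\qquad g^2\leq L(p+h),\qquad|g'|\leq L,
\end{equation}
and put $e=\Theta_0p-Mg^2+h(K+Mg')$. Then
\[
\lambda_1(B\A)\geq\Theta_0B+B\essinf_{\dr\Om}\,(e-C_0p^2)-C_0 .
\]
\end{prop}

\begin{proof}
The constants below do not depend on $h$, $p$ or $g$. Let first $u$ be smooth
and supported in the collar, and let $v$ be as in Proposition~\ref{formula}.
Expanding $m^{-1}(hv_s+mgv)^2\geq0$ and integrating by parts along the closed
curves which form $\dr\Om$, we get for each $\tau<t_0/h$
\[
\int_{\dr\Om}h^2m^{-1}v_s^2\,ds\geq\int_{\dr\Om}(hg'-mg^2)v^2\,ds .
\]
We also have $\beta-1\geq\beta-\beta_0+p$. Since $0\leq f<1$ and
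$m\geq\frac12$, it follows that
\begin{equation}\label{fib}
S(v)\geq\int_{\dr\Om}\Big(e\,\av{mv^2}+\tfrac12\av{(1-f^2)v_\tau^2}
+\av{Wv^2}\Big)\,ds,
\end{equation}
where $W=0$ for $t\geq t_0$ and, for $t<t_0$,
\[
W=m\big(f(\beta-\beta_0+p)-(1-f^2)g^2-e\big)+h\big((1-f^2)g'-\kappa X\big).
\]
We compare $W$ with
\[
W^0=fp-(1-f^2)g^2+h\big(\tau f\,\dr_t\beta(s,0)-\kappa X+(1-f^2)g'\big)-e,
\]
which satisfies $\av{W^0}=0$ by \eqref{mom} and \eqref{K}. From \eqref{pg} and
Lemma~\ref{profile},
\begin{equation}\label{W}
|W|+|W^0|\leq C(p+h+t),
\end{equation}
with $C$ independent of $t_0$. We fix $t_0$, and take $\epsilon$ small, so that
$|W|\leq\eta$ everywhere. Next,
\[
|W-W^0|\leq Ct(p+h+t).
\]
This is Taylor's formula for $t<t_0$, and follows from \eqref{W} for
$t\geq t_0$. As $t=h\tau$, the last two bounds give
$|\av W|+\av{W^2}\leq C(p^2+h^2)$. Lemma~\ref{average}, applied for almost
every $s$, turns \eqref{fib} into
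\[
S(v)\geq\int_{\dr\Om}\big(e-C(p^2+h^2)\big)\av{mv^2}\,ds .
\]
Dropping the square in \eqref{key}, we obtain
\begin{equation}\label{E}
q(u)\geq E\|u\|^2,\qquad E=\Theta_0B+B\essinf_{\dr\Om}\,(e-Cp^2)-C .
\end{equation}

If instead $u$ vanishes near $\dr\Om$, Lemma~\ref{square} with $F=1$ gives
$q(u)\geq bB\|u\|^2$. Since $e\leq C\epsilon$ and $b>\Theta_0$, we have
$bB\geq E$ for small $\epsilon$, so \eqref{E} holds in this case too.

Finally, fix smooth real functions with $\chi_1^2+\chi_2^2=1$, where $\chi_1$
is supported in the collar and $\chi_2$ vanishes near $\dr\Om$. For every
$u\in C^\infty(\overline\Om)$, the product rule gives
\[
q(u)=\sum_{k=1}^2\big(q(\chi_ku)-\|u\nabla\chi_k\|^2\big)\geq(E-C)\|u\|^2 .
\]
Such functions are dense in $H^1(\Om)$.
\end{proof}

The choice $p=g=0$ proves Proposition~\ref{const}.

\subsection{End of the proof of Theorem \ref{main}}

Let $r$ be as in \eqref{r}. Since $r'(0)\neq0$, we can choose $c\in\R$ so that
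$K+Mr'-2Mcr$ has zero derivative at $s=0$. Then
\begin{equation}\label{c}
K+Mr'-2Mcr=\Theta_{1/2}+O(s^2).
\end{equation}
For small $\delta>0$, let $J$ be the arc $\{|s|<\delta\}$ around $x_0$, and let
$p_\delta=\min_{\dr\Om\setminus J}(\beta_0-1)$. Because $x_0$ is the only
minimum, $0<p_\delta\leq C\delta^2$. With $\theta=1-s^2/\delta^2$, we set
\[
(p,g)=\big(\beta_0-1,\ \theta\,(r+ch)\big)\ \text{ on }J,\qquad
(p,g)=(p_\delta,0)\ \text{ on }\dr\Om\setminus J .
\]
The function $g$ is Lipschitz. For $h\leq\delta$, the last two conditions in
\eqref{pg} hold with $L$ independent of $\delta$. This $L$ determines
$\epsilon$ and $C_0$. We now fix $\delta$ so small that $p\leq\epsilon$, that
$C_0p_\delta\leq\Theta_0/2$, and that
\[
Mr^2s^2/\delta^2-C_0p^2\geq s^4\qquad\text{on }J .
\]
This is possible because $r\sim\omega s$ and $p=O(s^2)$ on $J$. From here on,
constants may depend on $\delta$.

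Outside $J$, for small $h$,
\[
e-C_0p^2\geq\tfrac12\Theta_0p_\delta+hK\geq h\Theta_{1/2}.
\]
On $J$ we have $\Theta_0p=Mr^2$ and
\[
g^2\leq\theta(r+ch)^2=r^2-\frac{r^2s^2}{\delta^2}+2chr+O(hs^2+h^2),\qquad
g'=r'+O(s^2+h).
\]
Together with \eqref{c}, this gives
\[
e-C_0p^2\geq h\Theta_{1/2}+s^4-C(hs^2+h^2)\geq h\Theta_{1/2}-C'h^2 .
\]
Proposition~\ref{lower} then yields
$\lambda_1(B\A)\geq\Theta_0B+\Theta_{1/2}B^{1/2}-C$ for large $B$. With
Section~3, this proves Theorem~\ref{main}.\qed

\end{document}
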